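\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\pp}{\mathrm{pmmse}}
\newcommand{\mm}{\mathrm{mmse}}
\newcommand{\He}{\mathrm{He}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}

\title{Information from Moments via Gram Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alghamdi and Calmon showed that differential entropy and mutual information are
limits of integrals of rational functions built from moments. We give a short,
self-contained proof of this representation. Its main component is a structure
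theorem for the least mean-square error of a polynomial estimator in a Gaussian
channel (the PMMSE). We write the PMMSE as a quotient of Gram determinants. One
row operation, which exchanges the signal for the noise, then gives the degree
bound and the leading coefficient of the numerator. The argument works for every
input law and in every dimension. It replaces the use of the MMSE dimension, the
truncated moment problem, and the combinatorics of permutations. We also give
short proofs of two companion results on polynomial approximation of the
conditional expectation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a square-integrable random vector in $\BR^m$, and let $N$ be an
independent standard Gaussian vector. The I-MMSE relation~\cite{GSV} recovers
information from the minimum mean-square error (MMSE) of estimating $X$ from
$\sqrt t X+N$:
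\begin{equation}\label{immse}
  I(X;\sqrt T X+N)=\frac12\int_0^T \mm(X,t)\,dt .
\end{equation}
Alghamdi and Calmon~\cite{AC} restrict the estimator to polynomials of degree at
most $n$, call the resulting error $\pp_n(X,t)$, and define
\begin{equation}\label{hn}
  h_n(X):=\frac12\int_0^\infty\left(\pp_n(X,t)-\frac{m}{2\pi e+t}\right)dt .
\end{equation}
Their main result describes the integrand as a rational function of $t$ determined
by the moments of $X$, and shows that the $h_n$ recover differential entropy and
mutual information. This paper gives a simpler proof.

\subsection{Overview of Main Results}

The result of~\cite{AC} has three parts, and we prove each in full. Theorem numbers
and comparisons refer to the arXiv version of September 2021.

First, if $\BE|X|^{2n}<\infty$, then
\begin{equation}\label{shape}
  \pp_n(X,t)=\frac{(\tr\Sigma_X)\det M_{N,n}+\cdots+m(\det M_{X,n})\,t^{d-1}}
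                  {\det M_{N,n}+\cdots+(\det M_{X,n})\,t^{d}},
  \qquad d=m\binom{n+m}{m+1},
\end{equation}
where $\Sigma_X$ is the covariance matrix and $M_{X,n}$ is the moment matrix. The
coefficients are shift-invariant homogeneous integer polynomials in the moments of
$X$. This is Theorem~\ref{rational}. For $m=1$ it is~\cite[Theorems 14 and 18]{AC}.
For $m>1$, only an outline of a proof is given in~\cite[Section 10.2]{AC}.

Second, if $X$ has a moment-generating function (MGF), then $h_n(X)$ decreases to
the differential entropy $h(X)$. This is Theorem~\ref{entropy}, which
contains~\cite[Theorems 32 and 45]{AC}.

Third, if $X$ and $X'$ have MGFs and finite differential entropies, then
\begin{equation}\label{mi}
  I(X;X')=\frac12\lim_{n\to\infty}\int_0^\infty
  \Big(\pp_n(X,t)+\pp_n(X',t)-\pp_n\big((X,X'),t\big)\Big)dt .
\end{equation}
A similar formula holds when one variable takes finitely many values. This is
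Theorem~\ref{information}, which contains~\cite[Theorems 34 and 44]{AC}.

Most of the work in~\cite{AC} towards these formulas goes into~\eqref{shape}, and
that is where our proof differs. Take $m=1$ and $Y=\sqrt tX+N$, and let $\Gamma$
denote the Gram determinant. The numerator in~\eqref{shape} is
$\Gamma(X,1,Y,\dots,Y^n)$. Since $Y$ is itself on the list, we have
\[
  t\,\Gamma(X,1,Y,\dots,Y^n)=\Gamma(N,1,Y,\dots,Y^n).
\]
Divided by $t^d$, the right side tends to $\Gamma(N,1,X,\dots,X^n)$ as
$t\to\infty$. This equals $\det M_{X,n}$, because $N$ is a unit vector orthogonal
to the powers of $X$.

We also reprove two results of~\cite{AC} that motivate the PMMSE but are not needed
for these formulas. The conditional expectation $\BE[X\mid X+N]$ is a polynomial only
for Gaussian or constant $X$ (Theorem~\ref{linear}). For bounded $X$, its polynomial
approximations converge faster than any power of the degree (Theorem~\ref{rate}).
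We do not treat the sample-based estimators of~\cite{AC}.

\subsection{Related Literature}

The proofs of~\eqref{shape} known to us are the two in~\cite{AC}. Both begin with
Cramer's rule and Leibniz's formula, and use a parity lemma on permutations to
obtain polynomials of degree at most $d$. It remains to show that the coefficient of
$t^d$ in the numerator vanishes, and to identify the next one. The first proof finds
the latter for continuous inputs from the MMSE dimension theorem of Wu and
Verd\'u~\cite{WV}. It then reaches general inputs through the truncated Hamburger
moment problem and a vanishing theorem for polynomials in moments. The second proof,
in the last appendix of~\cite{AC}, splits the coefficient into nine sums over
permutations and establishes six identities among them. For vector inputs, the
outline in~\cite{AC} relies on a multivariate MMSE dimension theorem proved there.
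None of these steps is needed here.

Our ingredients are old. The expression of a distance as a quotient of Gram
determinants is classical~\cite[Chapter VIII]{Davis}. Estimating the noise in place
of the signal is a standard device for the MMSE; it appears in~\cite{WV} and in the
proof of~\cite[Theorem 43]{AC}. Our contribution is to apply this exchange inside
the Gram determinant, where the limit $t\to\infty$ becomes a limit of matrices of
fixed size.

The passage from the PMMSE to entropy follows the plan of~\cite{AC}: density of
polynomials, the I-MMSE relation, and monotone convergence. We include proofs of the
first two, which are quoted in~\cite{AC}, and claim no novelty for them. Density is
proved by the classical Fourier argument, in place of the theorems of Carleman and
Petersen. The I-MMSE relation is proved by the pathwise differentiation of Han and
Song~\cite{HS}.

Theorem~\ref{linear} is proved in~\cite{AC} from Marcinkiewicz's theorem, and again
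from a growth estimate of Fozunbal. Datta and Polson~\cite{DP} give a proof through
Tweedie's formula. They record the upper bound and the convexity that we use, but
conclude by the theorems of Marcinkiewicz and Cram\'er. Theorem~\ref{rate} is proved
in~\cite{AC}, for bounded symmetric unimodal inputs, from approximation theory for
Freud weights. We use the standard truncation of a Hermite series instead.

\subsection{Paper Organization}

Section~\ref{s:pmmse} proves the structure theorem. Sections~\ref{s:entropy}
and~\ref{s:mi} derive the formulas for entropy and mutual information.
Section~\ref{s:cond} contains the two companion results, and the appendices prove
the two known lemmas.

\subsection{Notation}

Throughout, $n\ge1$, the Euclidean norm is $|\cdot|$, the density of $N$ is
$\varphi$, and
\[
  Y_s:=sX+N \qquad (s\in\BR).
\]
For a random vector $Z$ in $\BR^m$, let $Z^{(n)}$ be the list of monomials
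$Z^\alpha$ of total degree $|\alpha|\le n$, in order of nondecreasing degree. Its
length and the sum of its degrees are
\[
  r:=\binom{n+m}{m},\qquad d:=\sum_{|\alpha|\le n}|\alpha|=m\binom{n+m}{m+1}.
\]
For $m=1$ these are $r=n+1$ and $d=\binom{n+1}{2}$. We call $\BE[Z^\alpha]$ a moment
of order $|\alpha|$, and we set
$M_{Z,n}:=(\BE[Z^{\alpha+\beta}])_{|\alpha|,|\beta|\le n}$. With distances taken in
$L^2$, the two errors are
\[
  \pp_n(X,t):=\sum_{i=1}^m\dist\big(X_i,\Span Y_{\sqrt t}^{(n)}\big)^2,\qquad
  \mm(X,t):=\sum_{i=1}^m\dist\big(X_i,L^2(\sigma(Y_{\sqrt t}))\big)^2 .
\]
The monic Hermite polynomials are denoted by $\He_k$. They form an orthogonal basis
of $L^2$ of the standard Gaussian law on $\BR$, with squared norms $k!$.

For square-integrable $Z$, we express differential entropy through relative entropy:
\begin{equation}\label{hdef}
  h(Z)=\frac m2\log(2\pi)+\frac12\BE|Z|^2-D(P_Z\,\|\,P_N)\ \in[-\infty,\infty).
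\end{equation}
This is $-\BE\log p_Z(Z)$ if $Z$ has a density $p_Z$, and $-\infty$ otherwise.

\subsection{Assumptions}

Section~\ref{s:pmmse} assumes only that $\BE|X|^{2n}<\infty$.
Sections~\ref{s:entropy} and~\ref{s:mi} assume that $X$ has an MGF, meaning that
$\BE e^{\delta|X|}<\infty$ for some $\delta>0$. The formula for entropy does not
require a density, and~\eqref{mi} does not require a joint density.

\section{The PMMSE as a Quotient of Gram Determinants}\label{s:pmmse}

The coefficients of the PMMSE belong to the following classes, introduced for $m=1$
in~\cite{AC}.

\begin{definition}
Let $H_{\ell,w,k}$ consist of the integer linear combinations of products of at most
$w$ moments of $X$, where the orders in each product are at most $k$ and sum to
$\ell$. The integer coefficients must not depend on the law of $X$. The empty
product is $1$.
\end{definition}

\begin{theorem}\label{rational}
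Suppose that $\BE|X|^{2n}<\infty$. There are polynomials
$A(t)=\sum_{j=0}^{d-1}a_jt^j$ and $B(t)=\sum_{j=0}^{d}b_jt^j$ such that, for all
$t\ge0$,
\[
  \pp_n(X,t)=\frac{A(t)}{B(t)},\qquad B(t)=\det M_{\sqrt tX+N,n}>0 .
\]
Their coefficients have the following properties.
\begin{enumerate}[label=(\roman*)]
\item They do not change when a constant vector is added to $X$.
\item $b_d=\det M_{X,n}$ and $a_{d-1}=m\det M_{X,n}$.
\item $a_j\in H_{2j+2,\,\min(r+1,\,2j+2),\,2\min(n,\,j+1)}$ and
      $b_j\in H_{2j,\,\min(r,\,2j),\,2\min(n,\,j)}$.
\item $b_0=\det M_{N,n}$ and $a_0=b_0\tr\Sigma_X$. If $m=1$ and $X$ has variance
      $\sigma^2$, then $b_0=\prod_{k=1}^n k!$ and $b_1=d\,\sigma^2 b_0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{finite}
If $X$ has a density, then its monomials are linearly independent, because a nonzero
polynomial vanishes only on a Lebesgue-null set. Hence $\det M_{X,n}>0$, and~(ii)
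gives $\pp_n(X,t)=m/t+O(t^{-2})$. The integral~\eqref{hn} then converges absolutely.
\end{remark}

\subsection{Setup for the Proof of Theorem~\ref{rational}}

For a finite list $V$ of square-integrable random variables, viewed as a column, let
$\Gamma(V):=\det\BE[VV^T]$. This number is positive exactly when the list is
linearly independent. For a constant square matrix $L$,
\begin{equation}\label{G1}
  \Gamma(LV)=(\det L)^2\,\Gamma(V).
\end{equation}
We use two consequences of~\eqref{G1}. Subtracting from a random variable $U\in L^2$
its projection onto $\Span V$ leaves $\Gamma(U,V)$ unchanged and makes the Gram
matrix block diagonal. Thus
\begin{equation}\label{G2}
  \Gamma(U,V)=\dist(U,\Span V)^2\,\Gamma(V).
\end{equation}
Next, for $c\in\BR$ and $v\in\BR^m$, the monomial $(cZ+v)^\alpha$ equals
$c^{|\alpha|}Z^\alpha$ plus terms of lower degree. This is a triangular substitution
with determinant $c^d$, so
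\begin{equation}\label{G3}
  \Gamma\big((cZ+v)^{(n)}\big)=c^{2d}\,\Gamma\big(Z^{(n)}\big),\qquad
  \Gamma\big(U,(cZ+v)^{(n)}\big)=c^{2d}\,\Gamma\big(U,Z^{(n)}\big).
\end{equation}

\subsection{Proof of Theorem~\ref{rational}}

\paragraph{Rationality and shifts.}
The determinants $\Gamma(X_i,Y_s^{(n)})$ and $\Gamma(Y_s^{(n)})$ are polynomials in
$s$, since their entries are. They are even in $s$: the pair $(X,Y_{-s})$ has the law
of $(X,-Y_s)$, and~\eqref{G3} applies with $c=-1$. We may therefore define
polynomials $A$ and $B$ by
\[
  A(s^2):=\sum_{i=1}^m\Gamma\big(X_i,Y_s^{(n)}\big),\qquad
  B(s^2):=\Gamma\big(Y_s^{(n)}\big)=\det M_{Y_s,n}.
\]
As $Y_s$ has a density, $B(s^2)>0$, and~\eqref{G2} gives $\pp_n(X,t)=A(t)/B(t)$.
Shifting $X$ shifts $Y_s$, which has no effect by~\eqref{G3}. It also adds to $X_i$ a
multiple of the list entry $1$, which has no effect by~\eqref{G1}. This proves~(i).

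\paragraph{Degrees and leading coefficients.}
Let $s>0$. The list $Y_s^{(n)}$ contains $sX_i+N_i$. Hence~\eqref{G1} and~\eqref{G3}
give
\[
  s^2\,\Gamma\big(X_i,Y_s^{(n)}\big)=\Gamma\big(sX_i,Y_s^{(n)}\big)
  =\Gamma\big(N_i,Y_s^{(n)}\big)=s^{2d}\,\Gamma\big(N_i,(X+N/s)^{(n)}\big).
\]
Likewise, $B(s^2)=s^{2d}\,\Gamma((X+N/s)^{(n)})$. The entries of these last two Gram
matrices are polynomials in $1/s$. Letting $t=s^2\to\infty$, we obtain
\[
  \frac{A(t)}{t^{d-1}}\longrightarrow\sum_{i=1}^m\Gamma\big(N_i,X^{(n)}\big)
  =m\det M_{X,n},\qquad
  \frac{B(t)}{t^{d}}\longrightarrow\Gamma\big(X^{(n)}\big)=\det M_{X,n}.
\]
Here we used~\eqref{G2} and the fact that $N_i$ has norm $1$ and is orthogonal to
$X^{(n)}$. The limits are finite, so $\deg A\le d-1$ and $\deg B\le d$. Their values
give~(ii).

\paragraph{Dependence on the moments.}
Each entry of the Gram matrix of $(sX_i,Y_s^{(n)})$ is the expectation of an integer
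polynomial in $(sX,N)$ of degree at most $2n$. The moments of $N$ are integers, so
by independence the entry is an integer combination of the terms
$s^{|\alpha|}\BE[X^\alpha]$ with $|\alpha|\le2n$. In a $w\times w$ minor, the
coefficient of $s^\ell$ is therefore an integer combination of products of $w$
moments whose orders sum to $\ell$. At most $\ell$ of these orders are nonzero, and
none exceeds $\min(2n,\ell)$. Thus the coefficient lies in
$H_{\ell,\min(w,\ell),\min(2n,\ell)}$. Taking $(w,\ell)=(r+1,2j+2)$ for $s^2A(s^2)$,
and $(w,\ell)=(r,2j)$ for $B(s^2)$, proves~(iii).

\paragraph{Lowest coefficients.}
At $t=0$ the output is $N$, which is independent of $X$. So $b_0=\det M_{N,n}$ and
$a_0/b_0=\pp_n(X,0)=\tr\Sigma_X$. Now let $m=1$. By~\eqref{G1},
\[
  b_0=\Gamma\big(\He_0(N),\dots,\He_n(N)\big)=\prod_{k=1}^n k! .
\]
By~(i) and~(iii), $b_1$ depends only on $\sigma^2$, so we may compute it for
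$X\sim\mathcal N(0,\sigma^2)$. Then $Y_{\sqrt t}$ has the law of
$\sqrt{1+\sigma^2t}\,N$, and~\eqref{G3} gives $B(t)=(1+\sigma^2t)^d\,b_0$. Hence
$b_1=d\,\sigma^2b_0$, which completes~(iv). \qed

\section{Differential Entropy from Moments}\label{s:entropy}

By Theorem~\ref{rational}, $h_n(X)$ is the integral of a rational function determined
by the moments of $X$ of order at most $2n$. We now identify its limit.

\begin{theorem}\label{entropy}
If $X$ has an MGF, then, in $[-\infty,\infty)$,
\[
  \frac12\log\big((2\pi e)^m\det\Sigma_X\big)=h_1(X)\ge h_2(X)\ge\cdots,
  \qquad \lim_{n\to\infty}h_n(X)=h(X).
\]
\end{theorem}

The proof uses two known facts.

\begin{lemma}\label{dense}
If a random vector $Y$ has an MGF, then polynomials are dense in $L^2(P_Y)$.
\end{lemma}
\begin{proof}See Appendix~\ref{a:dense}.\end{proof}

\begin{lemma}[cf.~\cite{GSV}]\label{integral}
If $\BE|X|^2<\infty$, then
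\[
  h(X)=\lim_{T\to\infty}\frac12\int_0^T\left(\mm(X,t)-\frac m{2\pi e+t}\right)dt .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{a:integral}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
Each $Y_{\sqrt t}$ has an MGF, so Lemma~\ref{dense} shows that $\pp_n(X,t)$ decreases
to $\mm(X,t)$. The estimators $\BE X$ and $Y_{\sqrt t}/\sqrt t$ give
$\pp_1(X,t)\le\min(\tr\Sigma_X,m/t)$. Hence the integrand in~\eqref{hn} has an
integrable positive part when $n=1$. Monotone convergence and Lemma~\ref{integral}
now show that $h_n(X)$ decreases to $h(X)$.

Let $G$ be Gaussian with the mean and covariance of $X$. Then $h_1(X)=h_1(G)$ by
Theorem~\ref{rational}(iii). The MMSE estimator of $G$ is affine, so $h_1(G)=h(G)$ by
Lemma~\ref{integral}. This is the stated value of $h_1(X)$.
\end{proof}

\section{Mutual Information from Moments}\label{s:mi}

Writing mutual information as a difference of entropies gives the remaining formulas.

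\begin{theorem}\label{information}
Suppose that $X$ has an MGF and $h(X)>-\infty$.
\begin{enumerate}[label=(\roman*)]
\item Let $U$ take finitely many values $u$, with probabilities $\pi_u>0$, and let
$X_{|u}$ have the law of $X$ given $U=u$. Then
\[
  I(U;X)=\frac12\lim_{n\to\infty}\int_0^\infty
  \Big(\pp_n(X,t)-\sum_u\pi_u\,\pp_n(X_{|u},t)\Big)dt .
\]
\item If the random vector $X'$ also has an MGF and $h(X')>-\infty$,
then~\eqref{mi} holds in $[0,\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The law of $X_{|u}$ is at most $P_X/\pi_u$, so it has a density and an MGF. The
vector $W=(X,X')$ has an MGF by the Cauchy--Schwarz inequality. Since
$\log p_X(X)$ and $\log p_{X'}(X')$ are integrable, we may split the logarithm in the
definition of mutual information:
\[
  I(U;X)=h(X)-\sum_u\pi_u\,h(X_{|u}),\qquad I(X;X')=h(X)+h(X')-h(W).
\]
The second identity also holds if $W$ has no density. In that case $P_W$ is not
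absolutely continuous with respect to $P_X\otimes P_{X'}$, and both sides are
$+\infty$.

By Theorem~\ref{entropy}, each entropy is the limit of the integrals~\eqref{hn}. The
integrals for $X$, $X'$ and $X_{|u}$ converge absolutely by Remark~\ref{finite}, so in
each identity they may be combined into one integral. The multiples of
$1/(2\pi e+t)$ cancel.
\end{proof}

\section{Polynomial Approximation of the Conditional Expectation}\label{s:cond}

In this section $m=1$ and $Y=X+N$. Define $K(y):=\log\BE e^{yX-X^2/2}$, so that
$p_Y=\varphi e^K$. The law of $X$ given $Y=y$ is $e^{yx-x^2/2-K(y)}dP_X(x)$, and its
cumulant-generating function is $K(y+\cdot)-K(y)$. The derivatives of $K$ at $y$ are
therefore the cumulants of this law. In particular, $K'(y)=\BE[X\mid Y=y]$, which is
Tweedie's formula, and $K''\ge0$.

\begin{theorem}[{\cite[Theorem 3]{AC}}]\label{linear}
For integrable $X$, the conditional expectation $\BE[X\mid Y]$ is a polynomial in $Y$
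if and only if $X$ is Gaussian or constant. Its degree is then at most $1$.
\end{theorem}

\begin{proof}
Convexity and the inequality $yx-x^2/2\le y^2/2$ give
\[
  K(0)+K'(0)\,y\le K(y)\le y^2/2 .
\]
Suppose that $K'$ agrees with a polynomial $P_Y$-almost everywhere. It then does so
everywhere, since $K'$ is continuous and $p_Y>0$. So $K$ is a polynomial, and the
bounds force $\deg K\le2$. Thus $p_Y=\varphi e^K$ is a Gaussian density, say with mean
$\mu$ and variance $v$. Dividing characteristic functions gives
$\BE e^{i\xi X}=e^{i\mu\xi-(v-1)\xi^2/2}$. This is bounded, so $v\ge1$ and
$X\sim\mathcal N(\mu,v-1)$. Conversely, for such $X$ the pair $(X,Y)$ is Gaussian,
and $\BE[X\mid Y]$ is affine.
\end{proof}

The next theorem contains~\cite[Theorem 28]{AC}, where $X$ is also required to be
symmetric and unimodal.

\begin{theorem}\label{rate}
Suppose that $|X|\le R$. For each integer $k\ge0$ there is a constant $C(R,k)$ such
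that, for all $n\ge\max(k-1,1)$,
\[
  \min_{\deg q\le n}\big\|\BE[X\mid Y]-q(Y)\big\|_2\le C(R,k)\,n^{-k/2}.
\]
\end{theorem}

\begin{proof}
It suffices to treat $k\ge1$. Put $g(z):=K'(\sqrt2z)$. Cumulants are polynomials in
moments, so $g$ and each of its derivatives are bounded in terms of $R$ and the order
of the derivative. Expand $g=\sum_jc_j\He_j/\sqrt{j!}$. For $j\ge k$, integration by
parts gives
\[
  \BE\big[g^{(k)}(N)\He_{j-k}(N)\big]=\BE\big[g(N)\He_j(N)\big]=c_j\sqrt{j!}.
\]
If $j>n$, then $j\ge k$ and $j!/(j-k)!\ge\binom jk\ge(n/k)^k$. By Bessel's
inequality,
\[
  (n/k)^k\sum_{j>n}c_j^2\le\sum_{j\ge k}\frac{j!}{(j-k)!}\,c_j^2\le\sup|g^{(k)}|^2 .
\]
Finally, $(y-x)^2\ge y^2/2-x^2$ implies $p_Y\le\sqrt2\,e^{R^2/2}p_{\sqrt2N}$. The
polynomial $q(y)=\sum_{j\le n}c_j\He_j(y/\sqrt2)/\sqrt{j!}$ therefore satisfies
$\|K'(Y)-q(Y)\|_2^2\le\sqrt2\,e^{R^2/2}\sum_{j>n}c_j^2$, and the bound follows.
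\end{proof}

\appendix

\section{Proof of Lemma~\ref{dense}: Density of Polynomials}\label{a:dense}

Choose $\delta>0$ with $\BE e^{2\delta|Y|}<\infty$, and let $f\in L^2(P_Y)$ be
orthogonal to all polynomials. By the Cauchy--Schwarz inequality,
$\BE[|f(Y)|e^{\delta|Y|}]<\infty$. So for each unit vector $v$, the function
$z\mapsto\BE[f(Y)e^{z\,v\cdot Y}]$ is holomorphic on the strip
$|\operatorname{Re}z|<\delta$. All its derivatives at $0$ vanish, hence it vanishes
on the strip. Taking $z$ imaginary and varying $v$, we see that the finite signed
measure $f\,dP_Y$ has zero Fourier transform. Thus $f=0$ in $L^2(P_Y)$. \qed

\section{Proof of Lemma~\ref{integral}: Entropy from the MMSE}\label{a:integral}

We first prove~\eqref{immse}, following~\cite{HS}. Let $p_s$ be the density of $Y_s$.
For each value of $(X,N)$, the function
\[
  s\mapsto p_s(Y_s)=\int\varphi\big(N+s(X-x)\big)\,dP_X(x)
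\]
is positive. It is continuously differentiable, because $\nabla\varphi$ is bounded
and continuous and $\BE|X|<\infty$. Differentiating gives
\begin{equation}\label{path}
  -\frac{d}{ds}\log p_s(Y_s)
  =\int (Y_s-sx)\cdot(X-x)\,\frac{\varphi(Y_s-sx)}{p_s(Y_s)}\,dP_X(x).
\end{equation}
This is an integral against the conditional law of $X$ given $Y_s$. Let
$\widetilde X$ be drawn from that law, conditionally independently of $X$ given
$Y_s$. Then $Y_s-s\widetilde X$ is standard Gaussian. By the Cauchy--Schwarz
inequality, the $L^1$ norm of~\eqref{path} is at most $2(m\,\BE|X|^2)^{1/2}$ for
every $s$. Its expectation is
\[
  \BE\big[(Y_s-s\widetilde X)\cdot(X-\widetilde X)\big]
  =s\,\BE\big[\widetilde X\cdot(\widetilde X-X)\big]
  =s\Big(\BE|X|^2-\BE\big|\BE[X\mid Y_s]\big|^2\Big)=s\,\mm(X,s^2).
\]
Integrating over $0\le s\le\sqrt T$ and applying Fubini's theorem, we obtain
$h(Y_{\sqrt T})-h(N)=\frac12\int_0^T\mm(X,t)\,dt$, which is~\eqref{immse}. Since
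$h(N)=\frac m2\log(2\pi e)$ and $h(Y_{\sqrt T})=h(X+N/\sqrt T)+\frac m2\log T$, it
follows that
\[
  \frac12\int_0^T\left(\mm(X,t)-\frac m{2\pi e+t}\right)dt
  =h\Big(X+\frac N{\sqrt T}\Big)-\frac m2\log\Big(1+\frac{2\pi e}T\Big).
\]

It remains to show that $h(X+\varepsilon N)\to h(X)$ as $\varepsilon\to0$.
Conditioning on $N$ cannot increase entropy, so $h(X+\varepsilon N)\ge h(X)$. For the
other direction we use the lower semicontinuity of relative entropy~\cite{Posner}: if
probability measures $P_k$ on $\BR^m$ converge weakly to $P$, then
$D(P\,\|\,Q)\le\liminf_kD(P_k\,\|\,Q)$ for every probability measure $Q$. As
$X+\varepsilon N\to X$ in $L^2$, formula~\eqref{hdef} gives
$\limsup_{\varepsilon\to0}h(X+\varepsilon N)\le h(X)$. \qed

\end{document}
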